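\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\com}{\mathrm{com}}

\begin{document}

\title{Counting finite rings of bounded additive rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of rings with identity which have order $p^n$ and whose additive group can be generated by $r$ elements, where $r$ is fixed and $n$ grows. For every sufficiently large $r$ and every prime $p$, we show that this number is $p^{\gamma n+O_r(1)}$ with $\gamma=r(r-1)(r-2)/(2r+1)$, and that for commutative rings the exponent is $\gamma/2$. We deduce asymptotic formulae with periodic leading coefficients.

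We also describe a typical ring of this kind. Its additive group is, up to bounded error, the direct sum of one cyclic group of order $p^{3\rho}$ and $r-1$ cyclic groups of order $p^{2\rho}$, where $\rho=\lfloor n/(2r+1)\rfloor$, and it has an ideal with zero cube whose index is at most a bounded multiple of $p^\rho$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a prime $p$ and positive integers $n$ and $r$, let $f_r(p^n)$ denote the number of isomorphism classes of rings of order $p^n$ and additive rank at most $r$. Here rings are associative and have an identity, and the \emph{additive rank} is the least number of generators of the additive group. Let $f_r^{\com}(p^n)$ denote the corresponding number of commutative rings. A ring of additive rank at most $r$ is spanned by $1$ and $r-1$ further elements, and its multiplication is determined by the products of these. Hence
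\begin{equation}\label{eq:trivial}
f_r(p^n)\le (n+1)^r\,p^{(r-1)^2n}
\qquad\text{and}\qquad
f_r^{\com}(p^n)\le (n+1)^r\,p^{r(r-1)n/2}.
\end{equation}
For fixed $r$, the number of rings is therefore bounded by a power of their order, and the problem is to find the correct power.

Without a condition on the rank, the enumeration of finite rings follows the model of the work of Graham Higman \cite{Higman} and Charles Sims \cite{Sims} on groups of order $p^n$. (See \cite{BNV} for an account of that work, and \cite{LiQiao,SuXia} for recent refinements.) The number of rings of order $p^n$ is $p^{\frac{4}{27}n^3+O(n^{5/2})}$, and the number of commutative rings is $p^{\frac{2}{27}n^3+O(n^{5/2})}$. These estimates were stated, with weaker error terms, by Robert Kruse and David Price \cite{KrusePrice} and by Bjorn Poonen \cite{Poonen}, respectively, and complete proofs were given by Simon Blackburn and Robin McLean \cite{BM}. The rings which account for the main terms have additive rank proportional to $n$, so these results carry no information about bounded rank. For bounded rank we are not aware of any earlier upper bound that is essentially better than \eqref{eq:trivial}.

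In the present paper we determine the exponents exactly for all large $r$.

\subsection*{The number of rings}

\begin{thm}\label{thm:main}
There is an absolute constant $r_0$ such that, for all $r\ge r_0$, all primes $p$ and all $n\ge1$,
\begin{align*}
\log_p f_r(p^n)&=\frac{r(r-1)(r-2)}{2r+1}\,n+O_r(1),\\
\log_p f_r^{\com}(p^n)&=\frac{r(r-1)(r-2)}{2(2r+1)}\,n+O_r(1).
\end{align*}
The implied constants depend on neither $p$ nor $n$.
\end{thm}

Since the error terms are bounded, a rationality theorem of Ehud Hrushovski, Ben Martin and Silvain Rideau \cite{HMR} turns these estimates into asymptotic formulae (Corollary~\ref{cor:asymptotic}).

\subsection*{The structure of a typical ring}

One might expect most rings of additive rank $r$ to be close to free modules over their prime subring. This is not so: the characteristic of a typical ring $A$ is about $|A|^{3/(2r+1)}$ rather than $|A|^{1/r}$.

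\begin{thm}\label{thm:typical}
Let $r\ge r_0$, let $k\ge0$ be an integer and put $\rho=\lfloor n/(2r+1)\rfloor$. Apart from a proportion at most $p^{-k+O_r(1)}$, the rings $A$ counted by $f_r(p^n)$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The additive group of $A$ is $\bigoplus_{i=1}^r\Z/p^{\mu_i}$, where $\mu_1\ge\dots\ge\mu_r\ge0$ and
\[
|\mu_1-3\rho|+\sum_{i=2}^r|\mu_i-2\rho|\le 2k.
\]
\item There is a two-sided ideal $J$ of $A$ with $J^3=0$ and $|A:J|\le p^{\rho+2rk}$.
\end{enumerate}
The same holds for the rings counted by $f_r^{\com}(p^n)$.
\end{thm}

\subsection*{The method}

The lower bounds come from an explicit family, given in Section~\ref{sec:lower}. In Section~\ref{sec:measure} we reduce the upper bounds to an estimate for the probability that a random $p$-adic multiplication table is associative modulo a given lattice, and that a random linear map is an automorphism of the quotient (Proposition~\ref{prop:key}). The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:key} contains the proof of the proposition.

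The idea is to reveal the multiplication table one row at a time. If $p^\beta f$ is a combination of products of vectors whose rows are already known, then associativity determines the row of $f$ except for its last $\beta$ digits. If there is no such $f$ with $\beta$ small, then many entries of the table are highly divisible by $p$, which is also improbable. The two effects balance at $\beta=\rho$. To make this precise we adapt a device of Sims \cite{Sims}: the basis is split into blocks, and a few blocks are chosen whose products generate as much as possible. The losses in this device would ordinarily allow one to find only the leading term of the exponent as $r\to\infty$. We avoid this by first carrying out about $r^{0.9}$ exact elimination steps. These measure how far the table is from the extremal shape and yield a saving proportional to that distance, while the later losses are a smaller multiple of the same distance.

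\begin{rem*}
The lower bounds in Theorem~\ref{thm:main} hold for every $r\ge2$. The constant $r_0$ in our upper bounds is effective but very large, and we do not know the exponents for small $r\ge3$.
\end{rem*}

\subsection*{Notation}

We treat general and commutative rings together. In the commutative case, every ring and every product below is understood to be commutative. We put $d=r-1$ and
\[
(\kappa,T)=\begin{cases}(2,\ d^2)&\text{in the general case},\\ (1,\ d(d+1)/2)&\text{in the commutative case}.\end{cases}
\]
We write $F(n)$ for $f_r(p^n)$ or $f_r^{\com}(p^n)$, according to the case, and set
\[
M=T+d,\qquad \rho=\Bigl\lfloor\frac{n}{2r+1}\Bigr\rfloor,\qquad \gamma=\frac{r(T-d)}{2r+1}.
\]
Thus Theorem~\ref{thm:main} says that $\log_pF(n)=\gamma n+O_r(1)$.

The composition length of a finite $\Z_p$-module is denoted by $\ell(\cdot)$, and $a_+=\max(a,0)$. We use the convention $p^\infty=0$. Constants implied by $O(\cdot)$ are absolute, and those implied by $O_r(\cdot)$ depend only on $r$. From Section~\ref{sec:measure} onwards, $r$ is assumed to exceed a suitable absolute constant.

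\section{The lower bound}\label{sec:lower}

The following construction is an analogue of those in \cite{Higman,KrusePrice}. The additive order of the identity is chosen large enough for some of its multiples to serve as additional values of products.

\begin{prop}\label{prop:lower}
For all $r\ge2$ we have $F(n)\ge p^{\rho r(T-d)}$.
\end{prop}

\begin{proof}
Write $n=(2r+1)\rho+e$. Consider the additive group
\[
A=(\Z/p^{3\rho+e})\,1\oplus\bigoplus_{i=1}^d(\Z/p^{2\rho})\,e_i
\]
of order $p^n$, and let $A[p^j]$ denote its $p^j$-torsion subgroup. Choose $c_{ij},c_{ij}^k\in\Z/p^\rho$, symmetric in $i,j$ in the commutative case. Declare $1$ to be the identity and put
\[
e_ie_j=p^{2\rho+e}c_{ij}+p^\rho\sum_kc_{ij}^ke_k.
\]
The right hand side is an arbitrary element of $A[p^\rho]$, so the product is well defined. One checks on generators that $A[p^\rho]$ annihilates $A[p^{2\rho}]$ on both sides. In particular $(e_ie_j)e_l=0=e_i(e_je_l)$, and the product is associative. We obtain $p^{\rho rT}$ ring structures on $A$.

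Fix one of them. An isomorphism onto it from another sends the $e_i$ to elements $g_i\in A[p^{2\rho}]$, and the constants of the other structure are recovered from the relations
\[
g_ig_j=p^{2\rho+e}c_{ij}+p^\rho\sum_kc_{ij}^kg_k.
\]
Neither $g_ig_j$ nor $p^\rho g_k$ changes when the $g_i$ are altered by elements of $A[p^\rho]$. Hence each isomorphism class contains at most $|A[p^{2\rho}]:A[p^\rho]|^d=p^{\rho rd}$ of our structures.
\end{proof}

\section{Multiplication tables over $\Z_p$}\label{sec:measure}

\subsection{Tables and lattices}

Let $V=\Z_p^d$, with standard basis $e_1,\dots,e_d$, and let $\tV=\Z_p\oplus V$. We call the two components of an element of $\tV$ its \emph{scalar part} and its \emph{vector part}.

\begin{defn}
A \emph{table} $\omega$ consists of a $\Z_p$-bilinear product on $\tV$ with identity $1\in\Z_p$, not necessarily associative, and a linear map $\alpha\colon\tV\to\tV$ with $\alpha(1)=1$. For $u,v\in V$ we write
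\[
u\cdot v=c(u,v)+x(u,v),\qquad \alpha(u)=\delta(u)+u+Du,
\]
where $c(u,v),\delta(u)\in\Z_p$ and $x(u,v),Du\in V$. We let $\beta_0\in\Z_{\ge0}\cup\{\infty\}$ be the largest number such that $x$ and $D$ take values in $p^{\beta_0}V$, and put
\[
\Lambda_0=(\rho-\beta_0)_+.
\]
\end{defn}

A table is given by $T$ products $e_i\cdot e_j$ and the $d$ elements $\alpha(e_i)-e_i$. This identifies the set of tables with $\tV^M$, and we denote its Haar probability measure by $\PP$.

The letter $R$ will always stand for a sublattice of index $p^n$ in $\tV$. A table is \emph{admissible} for $R$ if $R$ is a two-sided ideal, $\tV/R$ is associative, $\alpha\equiv1\bmod p^2$, $\alpha(R)=R$, and $\alpha$ induces a ring automorphism of $\tV/R$. It is \emph{reduced} if, for each $i$, the coefficient of $e_{i+1}$ in $x(e_i,e_{i+1})$ is divisible by $p^\rho$, indices being taken modulo $d$. Let $X(R)$ be the set of reduced tables which are admissible for $R$.

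We compare $R$ with the lattice
\[
R_0=p^\rho L_0,\qquad\text{where}\quad L_0=p^{2\rho}\Z_p\oplus p^\rho V,
\]
by means of the number
\[
\Delta=\Delta(R)=\ell\bigl(R_0/(R\cap R_0)\bigr).
\]
As $R_0$ has index $p^{(2r+1)\rho}\le p^n$ in $\tV$, we also have
\begin{equation}\label{eq:up}
\ell\bigl((R+R_0)/R_0\bigr)\le\Delta.
\end{equation}
A lattice of rank $m$ has at most $p^m$ maximal sublattices and at most $p^m$ minimal overlattices. Passing from $R_0$ to $R\cap R_0$ and then to $R$, we see that
\begin{equation}\label{eq:numberR}
\#\{R\mid\Delta(R)=j\}\le p^{2rj}.
\end{equation}
In the same way, a lattice $L$ of rank $d$ has at most $p^{rj}$ overlattices $L'$ with $\ell(L'/L)\le j$. We will use this without further comment.

\subsection{From isomorphism classes to measure}

The purpose of the automorphism $\alpha$ is, as in the orbit counting lemma, to give all isomorphism classes comparable weight.

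\begin{lem}\label{lem:mass}
Let $A$ be a ring of order $p^n$ and additive rank at most $r$. Then
\[
\sum_R\PP\{\omega\in X(R)\mid\tV/R\cong A\}\ge p^{-Tn-d\rho-O_r(1)}.
\]
\end{lem}

\begin{proof}
The identity of $A$ has maximal additive order, so it generates a direct summand, and $A/\Z1$ is generated by $d$ elements. Since $\prod_{i\ge1}(1-p^{-i})>1/4$, there are at least $p^{dn}/4$ linear surjections $\tV\to A$ taking $1$ to $1$. Hence there are at least $p^{dn}/(4|\Aut A|)$ pairs consisting of a lattice $R$ and a ring structure on $\tV/R$ which has identity $1+R$ and is isomorphic to $A$.

For each such pair, at least $p^{-2r^2}|\Aut A|$ automorphisms act trivially modulo $p^2$. The admissible tables which lift the ring structure and a given one of these automorphisms form a set of measure
\[
p^{-Tn}\,|\tV:R\cap p^2\tV|^{-d}\ge p^{-Tn-d(n+2r)}.
\]
For a fixed $R$ these sets are disjoint. So if we omit the requirement that $\omega$ be reduced, the sum in the lemma is at least $p^{-Tn-O_r(1)}$.

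The group $\Z_p^d$ acts on pairs $(R,\omega)$ through the changes of basis $e_i\mapsto e_i+s_i$. This action preserves admissibility and the isomorphism class of $\tV/R$. It also preserves $\PP$, since it acts on $\tV^M$ by affine maps with unipotent linear part. It adds $s_i$ to the coefficient of $e_{i+1}$ in $x(e_i,e_{i+1})$. Averaging over the action, we find that the reduced tables contribute exactly the proportion $p^{-d\rho}$ of the sum.
\end{proof}

Next we show that the scalar parts of a table are controlled by its vector parts. Let $\bar R$ be the projection of $R$ to $V$. Write $V/\bar R$ as a direct sum of $d$ cyclic groups in order of decreasing size, let $p^\nu$ be the order of the second, and put
\[
\epsilon=\epsilon(R)=(2\rho-\nu)_+.
\]

\begin{lem}\label{lem:scalars}
\begin{enumerate}[label=(\alph*)]
\item We have $(d-1)\epsilon\le\Delta$. In particular, $M\epsilon\le2r\Delta$.
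\item If $\omega\in X(R)$, then all values of $c$ and $\delta$ lie in $p^{2\rho-\epsilon-2\Lambda_0}\Z_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Projecting \eqref{eq:up} to $V$ gives $\ell((\bar R+p^{2\rho}V)/p^{2\rho}V)\le\Delta$. The left hand side is at least $(d-1)\epsilon$. Since $M\le d(d+1)$, part (a) follows.

For (b), let $u,v,w\in V$. The vector part of the associative law reads
\[
x(x(u,v),w)+c(u,v)w\equiv x(u,x(v,w))+c(v,w)u\pmod{\bar R}.
\]
Thus $c(u,v)$ annihilates $V/(\bar R+p^{2\beta_0}V+\Z_pu)$. This group has exponent at least $p^{\min(\nu,2\beta_0)}$, and $\min(\nu,2\beta_0)\ge2\rho-\epsilon-2\Lambda_0$. Similarly, with $\bar\alpha=1+D$, we have
\[
\bar\alpha x(u,v)-x(\bar\alpha u,\bar\alpha v)\equiv\delta(u)\bar\alpha v+\delta(v)\bar\alpha u\pmod{\bar R}.
\]
The left hand side lies in $p^{2\beta_0}V$ and $\bar\alpha$ is invertible. Hence $\delta(u)$ annihilates $V/(\bar R+p^{2\beta_0}V+\Z_p\bar\alpha u)$, and we conclude as before.
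\end{proof}

The following estimate is the core of the paper. Its proof occupies Section~\ref{sec:key}.

\begin{prop}\label{prop:key}
For every $R$ and every integer $l\ge0$,
\[
\PP\{\omega\in X(R)\mid\Lambda_0=l\}\le p^{-M(r+1)\rho-l-3r\Delta+O_r(1)}.
\]
\end{prop}

Note that $p^{-M(r+1)\rho}$ is the measure of $L_0^M$. When $n=(2r+1)\rho$, the products of the tables in $L_0^M$ induce on $\tV/R_0$ precisely the ring structures of Section~\ref{sec:lower}.

\section{The number of rings and their typical structure}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, note that
\[
Tn+d\rho-M(r+1)\rho=\rho r(T-d)+O_r(1)=\gamma n+O_r(1).
\]
Summing Lemma~\ref{lem:mass} over the isomorphism classes, and applying Proposition~\ref{prop:key} and \eqref{eq:numberR}, we obtain
\begin{equation}\label{eq:sum}
F(n)\le p^{Tn+d\rho+O_r(1)}\sum_R\PP(X(R))\le p^{\gamma n+O_r(1)}\sum_{l,j\ge0}p^{-l-rj}.
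\end{equation}
The last sum is at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We first show that (a) and (b) hold for $A=\tV/R$ whenever its product comes from a table in $X(R)$ with $\Lambda_0+\Delta\le k$.

By \eqref{eq:up}, one can pass from $R_0$ to $R$ in at most $2\Delta$ steps of index $p$. Each step changes one of the numbers $\mu_i$ by $1$, which gives (a).

For (b), put $e=\epsilon+2\Lambda_0$, so that $e+\Delta\le2k$, and let $V_1=p^\rho\Z_p\oplus V=p^{-2\rho}R_0$. Lemma~\ref{lem:scalars} gives $V_1\cdot V_1\subseteq p^{\rho-e}V_1$, and we have $p^\Delta R_0\subseteq R$. If $e\le\rho$, then $V_1$ is an ideal of $\tV$, and products of three elements of $p^{2k}V_1$ lie in $p^{6k-2e}R_0\subseteq R$. In this case we take $J$ to be the image of $p^{2k}V_1$. If $e>\rho$, then $6k\ge3\rho+\Delta$, and we can take $J=p^{2k}A$.

Consequently, a ring for which (a) or (b) fails receives all its weight in Lemma~\ref{lem:mass} from tables with $\Lambda_0+\Delta>k$. The number of such rings is therefore bounded by the right hand side of \eqref{eq:sum} with the sum restricted to $l+j>k$. This is at most $p^{\gamma n-k+O_r(1)}$, and the theorem follows from Proposition~\ref{prop:lower}.
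\end{proof}

\begin{cor}\label{cor:asymptotic}
Fix $r\ge r_0$ and $p$. There are a periodic function $C(n)$ with positive values and a real number $\gamma'<\gamma$ such that
\[
F(n)=C(n)\,p^{\gamma n}+o(p^{\gamma'n})\qquad\text{as }n\to\infty.
\]
\end{cor}

\begin{proof}
We use the following result from \cite[Theorem~1.3 and the appendix]{HMR}. Suppose we are given a family of subsets of $\Q_p^N$ and a family of equivalence relations on them, both definable in the language of valued fields with a parameter $n\ge0$ in the value group. If the $n$-th relation has a finite number $a_n$ of classes, then $\sum a_nz^n$ is a rational function whose denominator is a product of factors $1-p^az^b$, with $a\in\Z$ and $b\ge1$.

A ring counted by $F(n)$ is given by a product on $\tV$ and a matrix $g$ over $\Z_p$ whose determinant has valuation $n$, such that $g\tV$ is an ideal containing all associators. Two such rings are isomorphic if and only if some endomorphism of the module $\tV$ induces a surjective ring homomorphism between them. These conditions are first order, so the result applies to $\sum F(n)z^n$. By Theorem~\ref{thm:main}, the numbers $F(n)p^{-\gamma n}$ lie between two positive constants. Hence the poles of smallest modulus are simple, and each of them is $p^{-\gamma}$ times a root of unity. The corollary follows by partial fractions.
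\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

The lattice $R$, and hence $\Delta$ and $\epsilon$, are fixed throughout this section.

\subsection{Revealing a table row by row}

Normalise Haar measure on $\Q_p\tV$ and on $\Q_pV$ so that $\tV$ and $V$ have volume $1$. The \emph{excess} of a subset $Z\subseteq(\Q_p\tV)^m$ is
\[
\ex(Z)=\log_p\vol(Z)+m(r+1)\rho,
\]
so that $\ex(L_0^m)=0$. This applies in particular to sets of tables. For a lattice $L\subseteq\Q_pV$ we put $[L]=\log_p\vol(L)+d\rho$. Then, for integers $e$ and $\beta$,
\begin{equation}\label{eq:excess}
\ex\bigl(p^{2\rho-e}\Z_p\oplus L\bigr)=e+[L],\qquad \ex(p^{-\beta}R)\le r(\beta-\rho).
\end{equation}

Every direct summand $W$ of $V$ has a complement spanned by standard basis vectors. Let $I(W)$ be the lexicographically first set of indices giving such a complement. Given a basis $f_1,\dots,f_d$ of $V$, put $W_i=\langle f_1,\dots,f_i\rangle$. \emph{Row $0$} of a table consists of the $d$ entries $\alpha(e_j)-e_j$. For $i\ge1$, \emph{row $i$} consists of the entries
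\[
f_i\cdot f_i,\qquad f_i\cdot e_j,\qquad e_j\cdot f_i\qquad(j\in I(W_i)),
\]
where the last group is omitted in the commutative case. So row $i$ has $\kappa(d-i)+1$ entries, and there are $M$ entries in all. Knowing rows $0,\dots,i$ is the same as knowing $\alpha$ and the left and right multiplication by all elements of $W_i$.

We will choose the basis as the rows are revealed. All choices are made by fixed rules, such as taking the first of finitely many options or performing Gaussian elimination, so that they are Borel functions of the table.

\begin{lem}\label{lem:reveal}
Let $E$ be a Borel set of tables. Suppose that to each $\omega\in E$ are attached a basis $f_1,\dots,f_d$ of $V$ and real numbers $\eta_0,\dots,\eta_d$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Within $E$, the vector $f_i$ and the number $\eta_i$ are determined by the rows before row $i$.
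\item As $\omega$ runs through the members of $E$ with given rows before row $i$, the values of row $i$ lie in a set of excess at most $\eta_i$.
\end{enumerate}
If $\eta_0+\dots+\eta_d\le\eta$ for all $\omega\in E$, then $\ex(E)\le\eta$.
\end{lem}

\begin{proof}
Once the rows before row $i$ are given, $f_i$ is fixed, and under $\PP$ the entries of row $i$ are independent and uniformly distributed in $\tV$. Let $M_i$ be the number of entries in rows $i,\dots,d$. Downward induction on $i$, using Fubini's theorem, shows that the conditional probability of $E$, given the rows before row $i$, is at most
\[
p^{\eta-(\eta_0+\dots+\eta_{i-1})-M_i(r+1)\rho}.
\]
The case $i=0$ is the assertion.
\end{proof}

We refer to $\eta_i$ as the \emph{cost} of row $i$, and we will usually obtain it as a sum of costs of the entries. Before applying the lemma, we split the set under consideration according to the value of some finite data, which we call a \emph{certificate}. If there are $p^j$ possible certificates, this adds $j$ to the final bound.

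Associativity enters through the next lemma. For a direct summand $W$ of $V$, put
\[
W^+=W+\langle x(W,W)\rangle+DW.
\]
Fix an index $a$ such that $e_a$ has maximal order in $V/\bar R$.

\begin{lem}\label{lem:rows}
Let $\omega,\omega'\in X(R)$, with products $\cdot$ and $*$. Suppose that they have the same $\alpha$ and the same left and right multiplication by elements of $W$. Let $f\in V$, and consider the differences $f\cdot w-f*w$ and $w\cdot f-w*f$ for $w\in\tV$.
\begin{enumerate}[label=(\alph*)]
\item If $p^\beta f\in W^+$, then all these differences lie in $p^{-\beta}R$.
\item If $e_a\in W$ and all these differences are scalars, then they lie in $p^{2\rho-\epsilon}\Z_p$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it is enough to consider $f\cdot w-f*w$. For $u,v\in W$ we have
\[
(u\cdot v)\cdot w\equiv u\cdot(v\cdot w),\qquad \alpha(u)\cdot w\equiv\alpha\bigl(u\cdot\alpha^{-1}(w)\bigr)\pmod R,
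\]
and likewise for $*$. The right hand sides are the same for both tables. In case (a), the element $p^\beta f$ is a linear combination of $1$ and elements of the form $u$, $u\cdot v$ and $\alpha(u)$. Hence $p^\beta(f\cdot w-f*w)\in R$.

In case (b), let $s=f\cdot w-f*w\in\Z_p$. Then
\[
se_a=(f\cdot w)\cdot e_a-(f*w)*e_a\equiv f\cdot(w\cdot e_a)-f*(w\cdot e_a)\pmod R.
\]
The right hand side is a scalar, so $se_a\in\bar R$. Therefore $p^\nu$ divides $s$.
\end{proof}

By \eqref{eq:excess} and Lemmas~\ref{lem:scalars} and~\ref{lem:rows}, we now have three rules for a row with vector $f$, when $W$ is the span of the earlier vectors and the value of $\Lambda_0$ is fixed.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $p^\beta f\in W^+$, then each entry costs at most $r(\beta-\rho)$.
\item\label{R2} An entry whose vector part lies in a known coset of a known lattice $L$ costs at most $[L]+\epsilon+2\Lambda_0$. This also applies to row $0$.
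\item\label{R3} If \ref{R2} is applied to all entries of the row and $e_a\in W$, then the terms $2\Lambda_0$ may be omitted. Indeed, one reveals the vector parts of the row first and then uses Lemma~\ref{lem:rows}(b).
\end{enumerate}
Here ``known'' means determined by the certificate and the earlier rows.

\subsection{Pivots}

Let $t=\lfloor r^{0.9}\rfloor$. To each table we attach direct summands
\[
0=U_0\subset U_1\subset\dots\subset U_t
\]
of $V$, where $U_k$ has rank $3k$, together with numbers $\beta_1,\dots,\beta_t\in\Z_{\ge0}\cup\{\infty\}$.

Suppose $U_{k-1}$ has been constructed. Call a vector \emph{short} if it is $e_i$ or $e_i+e_j$, with distinct $i,j\in I(U_{k-1})$. A \emph{test} is a pair $(u,v)$ of short vectors which are independent modulo $p$. For a test, put $U=U_{k-1}+\langle u,v\rangle$ and consider the largest $\beta$ with $U^+\subseteq U+p^\beta V$. Let $\beta_k$ be the minimum of these numbers over all tests, and let $(u_k,v_k)$ be the first test which attains it. For this test there is a vector $g_k$ such that
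\[
U_k=U\oplus\Z_pg_k\ \text{ is a direct summand of $V$}\qquad\text{and}\qquad p^{\beta_k}g_k\in U^+.
\]
We choose $g_k$ by a rule depending only on $U$ and $U^+$, and call it the $k$-th \emph{pivot}. Thus, once the $t$ tests are prescribed, each vector in the sequence
\begin{equation}\label{eq:start}
u_1,\ v_1,\ g_1,\ \dots,\ u_t,\ v_t,\ g_t
\end{equation}
is determined by row $0$ and the rows of its predecessors, and $\beta_k$ is determined together with $g_k$. There are $p^{O_r(1)}$ ways of prescribing the tests.

\begin{lem}\label{lem:normal}
We have $\beta_0\le\beta_1\le\dots\le\beta_t$. There are linear forms $\phi,\psi\colon V\to p^{\beta_0}\Z_p$ and a scalar $\chi\in p^{\beta_0}\Z_p$ such that the maps
\[
y(u,v)=x(u,v)-\phi(u)v-\psi(v)u\qquad\text{and}\qquad D'=D-\chi
\]
take values in $U_{k-1}+p^{\beta_k}V$ for every $k=1,\dots,t$.
\end{lem}

\begin{proof}
We first find $\phi,\psi,\chi$ for a single $k$. Put $I=I(U_{k-1})$ and compute in the module $Q=V/(U_{k-1}+p^{\beta_k}V)$, which is free over $\Z_p/p^{\beta_k}$ with basis $(e_i)_{i\in I}$. For every test $(u,v)$, the values of $x$ and $D$ on $U_{k-1}+\langle u,v\rangle$ lie in the submodule $\langle u,v\rangle$ of $Q$.

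Let $w,w'\in U_{k-1}$. Then $x(w,w')$ and $Dw$ lie in all these submodules, so they vanish in $Q$. Each of the maps $x(w,\cdot)$, $x(\cdot,w)$ and $D$ sends every short vector to a multiple of itself in $Q$, and so acts on $Q$ as a scalar. Call these scalars $\phi(w)$, $\psi(w)$ and $\chi$. In the same way, for $i\in I$, the maps $x(e_i,\cdot)$ and $x(\cdot,e_i)$ act on $Q/\langle e_i\rangle$ as scalars $\phi(e_i)$ and $\psi(e_i)$, and $x(e_i,e_i)\in\langle e_i\rangle$. Extend $\phi$ and $\psi$ linearly, and lift $\phi,\psi,\chi$ to $\Z_p$. Then $D'$ vanishes in $Q$, and so does $y$ on any pair involving an element of $U_{k-1}$ and on any pair $(e_i,e_j)$ with distinct $i,j\in I$. Finally, for distinct $i,j,l\in I$ we have
\[
y(e_j,e_j)=y(e_i+e_j,e_j+e_l)\in\langle e_j\rangle\cap\langle e_i+e_j,e_j+e_l\rangle=0
\]
in $Q$. This proves the assertion about $y$ and $D'$ for the given $k$.

It follows that $U^+\subseteq U+p^{\beta_k}V$ for every direct summand $U\supseteq U_{k-1}$, so $\beta_{k+1}\ge\beta_k$. The inequality $\beta_0\le\beta_1$ is clear.

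Now suppose that $\phi(u)v+\psi(v)u$ and $\chi u$ lie in $U_{t-1}+p^\beta V$ for all $u,v$. Taking $u$ and $v$ to be distinct standard vectors indexed by $I(U_{t-1})$, and then taking one of them in $U_{t-1}$, we see that $\phi$, $\psi$ and $\chi$ vanish modulo $p^\beta$. Hence the triple found for $k=t$ is congruent modulo $p^{\beta_k}$ to the triple found for any smaller $k$, and is congruent to zero modulo $p^{\beta_0}$. It therefore has all the required properties.
\end{proof}

We define
\[
\Lambda=\sum_{k=1}^t(\rho-\beta_k)_+,
\]
and note that $(\rho-\beta_t)_+\le\Lambda/t$. For an integer $\sigma\ge\rho$, let
\[
P_\sigma=\sum_{k=1}^tp^{\min(\beta_k,\rho)}U_k+p^{\min(\beta_t,\sigma)}V.
\]
This lattice contains $p^\sigma V$. Writing Lemma~\ref{lem:normal} in a basis adapted to the $U_k$, we see that it also contains all values of $y$ and $D'$. Moreover,
\begin{equation}\label{eq:P}
[P_\sigma]=3\Lambda+(d-3t)\bigl(\rho-\min(\beta_t,\sigma)\bigr)\le2r^{0.1}\Lambda.
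\end{equation}

\begin{defn}
The \emph{basic certificate} of level $\sigma=\rho+\tau$, where $\tau\ge0$, consists of the $t$ tests, the reductions of $\phi,\psi,\chi$ modulo $p^\sigma$, and the lattice $P_\sigma$.
\end{defn}

For given values of $\Lambda_0$ and $\Lambda$, the logarithm to base $p$ of the number of basic certificates is at most
\begin{equation}\label{eq:cert}
2r(\Lambda_0+\tau)+r(2r^{0.1}\Lambda+d\tau)+O_r(1),
\end{equation}
because $\ell(P_\sigma/p^\sigma V)=[P_\sigma]+d\tau$. Given the basic certificate, the vector part of any entry differs from the corresponding value of $y$ or $D'$ by an element which is known modulo $p^\sigma V$. Hence \ref{R2} applies to any known lattice $L\supseteq p^\sigma V$ which contains that value, and in particular to $L=P_\sigma$.

From now on we fix the values of $\Lambda_0$ and $\Lambda$, and let $E$ be the set of tables in $X(R)$ having these values. We give three estimates for $\ex(E)$, which produce savings in terms of $\Lambda$, $\Delta$ and $\Lambda_0$, respectively.

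\subsection{The main estimate}

\begin{lem}\label{lem:A}
We have $\ex(E)\le-\frac15r^2\Lambda+r^{1.95}\Lambda_0+2r\Delta+O_r(1)$.
\end{lem}

\begin{proof}
Put $\tau=\lceil3\Lambda/(2r)\rceil$ and $\sigma=\rho+\tau$, so that $r\tau=\frac32\Lambda+O_r(1)$. For $\omega\in E$, let
\[
P=P_\sigma,\qquad B_0=\sum_{k=1}^tp^{\min(\beta_k,\rho)}U_k+p^\sigma V,\qquad h=(\sigma-\beta_t)_+.
\]
Then $P=B_0+p^{\sigma-h}V$ and $p^{\sigma-h}U_t\subseteq B_0$, and we have
\[
[B_0]=3\Lambda-(d-3t)\tau,\qquad \ell(P/B_0)\le dh,\qquad h\le\Lambda/t+\tau=O(r^{-0.9})\Lambda+O(1).
\]

\emph{The certificate.} Fix a partition of $\{1,\dots,d\}$ into $b=\lceil\sqrt d\,\rceil$ blocks, each of size at most $b$. For any set $K$ which is the union of two blocks, let $Y_K\subseteq P$ be the span of the vectors $y(e_i,e_j)$ and $D'e_i$ with $i,j\in K$. Starting from $B_0$, add $q=\lfloor r^{1/4}\rfloor$ of the modules $Y_K$ in turn, each time choosing one which gives the largest increase in length. Call the resulting lattice $B$. The increases add up to at most $dh$, and the increase offered by a given $Y_K$ can only go down during the process. Therefore
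\[
\ell\bigl((B+Y_K)/B\bigr)\le\theta:=dh/q=O(r^{-0.15})\Lambda+O_r(1)\qquad\text{for all }K.
\]
Let $S$ be the union of $\{a\}$ and the chosen sets $K$, so that $|S|=O(r^{0.75})$.

Our certificate consists of the basic certificate of level $\sigma$, the set $S$, the lattice $B$ and all the lattices $B+Y_K$. Since $p^\sigma V\subseteq B\subseteq P$ and there are $O(r)$ sets $K$, it follows from \eqref{eq:cert} that the certificate adds at most
\begin{equation}\label{eq:certA}
2r\Lambda_0+O(r^{1.85})\Lambda+O_r(1)
\end{equation}
to our bound. We fix a certificate and choose the basis in four stages.

\emph{Stage 1.} We reveal row $0$ and then the rows of the vectors \eqref{eq:start}. In row $0$ and in the rows of $u_k$ and $v_k$, the value of $y$ or $D'$ corresponding to any entry lies in a sum of at most two modules $Y_K$, with known $K$. So \ref{R2} applies with a lattice $L$ satisfying $[L]\le[B]+2\theta$. We call these entries \emph{ordinary}. In the row of the pivot $g_k$ we use \ref{R1} if $\beta_k<\rho$, and \ref{R2} with $L=P$ otherwise.

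\emph{Stage 2.} Let $W$ be the smallest direct summand of $V$ containing $U_t$ and the $e_i$ with $i\in S$. We extend \eqref{eq:start} to a basis of $W$. This takes at most $|S|$ rows, in which we use \ref{R2} with $L=P$.

\emph{Stage 3.} The module $W^+$ is now known. Let $d'$ be the rank of $V/W$. By the theory of elementary divisors, there are vectors $w_1,\dots,w_s$ forming part of a basis of $V/W$, and integers $\lambda_1\ge\dots\ge\lambda_s>0$, such that $p^{\sigma-\lambda_i}w_i\in W^+$ and
\[
\lambda:=\lambda_1+\dots+\lambda_s=\ell\bigl((W^++p^\sigma V)/(W+p^\sigma V)\bigr).
\]
We take $w_1,\dots,w_s$ as the next basis vectors. The row of $w_i$ has $\kappa(d'-i)+1$ entries, and by \ref{R1} each of them costs at most
\begin{equation}\label{eq:derived}
r(\tau-\lambda_i)=\tfrac32\Lambda-r\lambda_i+O_r(1).
\end{equation}

\emph{Stage 4.} We complete the basis with $d'-s$ standard vectors. In their rows we use \ref{R2} with lattices $L=B+Y_K$, together with \ref{R3}. These entries are also called \emph{ordinary}.

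\emph{The total cost.} The terms $\epsilon$ in \ref{R2} contribute at most $M\epsilon\le2r\Delta$. The terms $2\Lambda_0$ occur only in Stages 1 and 2, and contribute $O(r^{1.9})\Lambda_0$. We leave these two kinds of term aside in what follows.

The pivot rows with $\beta_k<\rho$ contribute at most
\begin{equation}\label{eq:gain}
-\kappa(d-3t)r\Lambda.
\end{equation}
If some pivot has $\beta_k\ge\rho$, then $\beta_t\ge\rho$, and \eqref{eq:P} gives $[P]\le3\Lambda$. So the remaining pivot rows contribute $O(r^{1.9})\Lambda$. Stage 2 has $O(r^{1.75})$ entries, and by \eqref{eq:P} it contributes $O(r^{1.85})\Lambda$.

Next we estimate $[B]$. We have $B_0\subseteq W+p^\sigma V$, and each chosen $Y_K$ lies in $W^+$. Hence $B\subseteq W^++p^\sigma V$. Also,
\[
B\cap(W+p^\sigma V)\subseteq P\cap(W+p^\sigma V)=B_0+p^{\sigma-h}W,
\]
and the last module has length at most $|S|h$ over $B_0$. Thus $\ell(B/B_0)\le\lambda+|S|h$, and an ordinary entry costs at most
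\begin{equation}\label{eq:ordinary}
[B_0]+\lambda+|S|h+2\theta\le\tfrac32\Lambda+\lambda+O(r^{-0.1})\Lambda+O_r(1).
\end{equation}

The number of ordinary entries is at most $\frac12\kappa r(d'-s)+O(r^{1.9})$. Since both $\lambda_i$ and $d'-i$ decrease with $i$, Chebyshev's sum inequality gives
\[
r\sum_{i=1}^s\kappa(d'-i)\lambda_i\ge\kappa r\Bigl(d'-\frac{s+1}2\Bigr)\lambda=\Bigl(\tfrac12\kappa r(d'-s)+\tfrac12\kappa r(d'-1)\Bigr)\lambda.
\]
As $d'=r-O(r^{0.9})$, the last bracket exceeds the number of ordinary entries. So the terms $-r\lambda_i$ in \eqref{eq:derived} outweigh the terms $\lambda$ in \eqref{eq:ordinary}. Stage 3 and the ordinary entries therefore contribute together at most
\[
M\bigl(\tfrac32+O(r^{-0.1})\bigr)\Lambda+O_r(1)=\bigl(\tfrac34\kappa r^2+O(r^{1.9})\bigr)\Lambda+O_r(1).
\]

Adding \eqref{eq:certA}, \eqref{eq:gain} and the other contributions, and applying Lemma~\ref{lem:reveal}, we get
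\[
\ex(E)\le\bigl(-\tfrac14\kappa r^2+O(r^{1.9})\bigr)\Lambda+O(r^{1.9})\Lambda_0+2r\Delta+O_r(1).
\]
This implies the lemma when $r$ is large.
\end{proof}

\subsection{Two further estimates}

The next bound is wasteful in $\Lambda$ and $\Lambda_0$, but detects the distance from $R$ to $R_0$.

\begin{lem}\label{lem:B}
We have $\ex(E)\le3r^{2.1}\Lambda+3r^2\Lambda_0-r^{1.8}\Delta+O_r(1)$.
\end{lem}

\begin{proof}
Put $\tau=\lfloor\Delta/(2r)\rfloor$ and $\sigma=\rho+\tau$. We use the basic certificate of level $\sigma$, and also record whether $\beta_t\ge\sigma$. By \eqref{eq:cert}, this adds $O(r^{1.1}\Lambda+r\Lambda_0+r\Delta)+O_r(1)$ to the bound. As our basis we take \eqref{eq:start}, followed by standard vectors. The terms $\epsilon+2\Lambda_0$ below contribute at most $2r\Delta+2r^2\Lambda_0$ in total.

Suppose first that $\beta_t\ge\sigma$. We apply \ref{R2} with $L=P_\sigma$ to all entries. By \eqref{eq:P}, the terms $[P_\sigma]$ add up to
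\[
M\bigl(3\Lambda-(d-3t)\tau\bigr)\le3r^2\Lambda-\tfrac18r^2\Delta+O_r(1).
\]

Now suppose that $\beta_t<\sigma$. The lattice $P_\rho=P_\sigma+p^\rho V$ is known, and every entry lies in a known coset of
\[
L=p^{2\rho-\epsilon-2\Lambda_0}\Z_p\oplus P_\rho\supseteq L_0.
\]
By Lemma~\ref{lem:rows}(a), an entry in a pivot row lies also in a known coset of $p^{-\sigma}R$, and hence in a known coset of $L\cap p^{-\sigma}R$. By the definition of $\Delta$ we have $\ex(L_0\cap p^{-\rho}R)=-\Delta$, so
\[
\ex(L\cap p^{-\sigma}R)\le-\Delta+\ell(L/L_0)+r\tau\le\ex(L)-\Delta/2.
\]
The pivot rows have at least $t(d-3t)$ entries, and $\ex(L)=[P_\rho]+\epsilon+2\Lambda_0$. So, apart from the terms $\epsilon+2\Lambda_0$, the total cost is at most
\[
M[P_\rho]-\tfrac12t(d-3t)\Delta\le2r^{2.1}\Lambda-\tfrac13r^{1.9}\Delta.
\]

In both cases, Lemma~\ref{lem:reveal} gives the stated bound when $r$ is large.
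\end{proof}

It remains to treat the tables in which $\phi$, $\psi$ and $\chi$ dominate all the pivots.

\begin{lem}\label{lem:C}
If $\Lambda_0\ge\Lambda+2$, then $\ex(E)\le-\frac13r^3\Lambda_0+4\Delta+O_r(1)$.
\end{lem}

\begin{proof}
The hypothesis gives $\beta_0=\rho-\Lambda_0$ and $\beta_0+2\le\min(\beta_1,\rho)$. In this proof, congruences are modulo $p^{\beta_0+2}$. By the case $k=1$ of Lemma~\ref{lem:normal},
\[
x(u,v)\equiv\phi(u)v+\psi(v)u,\qquad D\equiv\chi.
\]
The table is reduced, so $\phi\equiv0$. In the commutative case this forces $\psi\equiv0$ as well. By the definition of $\beta_0$, either $\chi$ or one of the $\psi(e_i)$ has valuation exactly $\beta_0$. We split $E$ into at most $r$ parts accordingly.

Suppose that $\chi$ has valuation $\beta_0$. Then $\beta_0\ge2$, since $\alpha$ is trivial modulo $p^2$. Fix $\alpha$. The difference of two admissible products is a bilinear map $\xi\colon V\times V\to\tV$ satisfying
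\[
(\Theta\xi)(u,v):=\alpha\bigl(\xi(u,v)\bigr)-\xi(u+Du,v+Dv)\in R.
\]
The operator $\Theta$ preserves the submodule of scalar-valued maps. It is congruent to $-2\chi$ on this submodule and to $-\chi$ on the quotient. Hence $\det\Theta$ has valuation at most $rT\beta_0+T$, also when $p=2$. We put $M'=T$ in this case.

Suppose instead that $\psi(e_i)$ has valuation $\beta_0$, so that we are in the general case. Fix $\alpha$ and the left and right multiplication by $e_i$. The difference of two admissible products is then a $\tV$-valued bilinear map $\xi$ on $V/\Z_pe_i$. The associative law for $u,e_i,w$ gives
\[
(\Theta\xi)(u,w):=\xi\bigl(x(u,e_i),w\bigr)-\xi\bigl(u,x(e_i,w)\bigr)\in R,
\]
where $u$ and $w$ run through the standard vectors other than $e_i$. Here $\Theta\equiv\psi(e_i)$, so $\det\Theta$ has valuation $rM'\beta_0$, where $M'=(d-1)^2$.

In both cases, $M-M'\le3d$ entries have been fixed. Each of them has its vector part in $p^{\beta_0}V$, so by \ref{R2} it costs at most $(r+1)\Lambda_0+\epsilon$. The other $M'$ entries together lie in a coset of $\Theta^{-1}(R^{M'})$, which by \eqref{eq:excess} has excess at most $-rM'\Lambda_0+T$. Fubini's theorem now gives
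\[
\ex(E)\le-rM'\Lambda_0+3d\bigl((r+1)\Lambda_0+\epsilon\bigr)+O_r(1).
\]
Since $M'\ge d^2/2$ and $3d\epsilon\le4\Delta$, the lemma follows.
\end{proof}

\subsection{Conclusion}

Take the weighted mean of the bounds in Lemmas~\ref{lem:A} and~\ref{lem:B}, with weight $r^{-1/2}$ on the latter. For large $r$ this gives
\begin{equation}\label{eq:mean}
\ex(E)\le-\tfrac16r^2\Lambda+2r^{1.95}\Lambda_0-r^{1.2}\Delta+O_r(1).
\end{equation}
If $\Lambda_0\le\Lambda+1$, we use \eqref{eq:mean} as it stands. If $\Lambda_0\ge\Lambda+2$, we take the arithmetic mean of \eqref{eq:mean} and the bound in Lemma~\ref{lem:C}. In either case, provided that $r$ exceeds an absolute constant $r_0$, we obtain
\[
\ex(E)\le-\Lambda-\Lambda_0-3r\Delta+O_r(1).
\]
By definition, $\PP(E)=p^{\ex(E)-M(r+1)\rho}$. Summing over $\Lambda\ge0$ with $\Lambda_0=l$ proves Proposition~\ref{prop:key}.\qed

\end{document}
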